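\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\win}{w^{\mathrm{in}}}
\newcommand{\wout}{w^{\mathrm{out}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{Parameter estimation for Coulomb and gravitational hypoelliptic
particle systems: close encounters and mixed normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ kinetic Langevin particles in $\R^3$ that interact through the exact
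Coulomb or Newton force in mean-field scaling. Positions and velocities are recorded with
step $\Delta_n$ on a fixed interval $[0,T]$, and the interaction strength and the friction
are unknown. For regular forces the asymptotic Fisher information is a deterministic
functional of the mean-field limit. We show that this fails for the Coulomb force, and that
the statistical experiment has a transition at $N\Delta_n\asymp1$. If $N\Delta_n\to0$, it is
locally asymptotically \emph{mixed} normal. The information is the mean-field matrix plus a
random term of the same order, given explicitly by a Poisson process of two-body
scatterings. If $N\Delta_n\to\infty$ and $\Delta_n\le N^{-1/2-\alpha}$ for some $\alpha>0$,
the random term disappears and the experiment is locally asymptotically normal. We construct
efficient estimators in both regimes. The results hold for every $T$ and both signs of the
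force, without cutoff.
\end{abstract}

\section{Introduction}

Inference for large interacting particle systems (IPSs) goes back to Kasonga \cite{Kas}, and
a consistent picture has since emerged. On a fixed time interval, drift parameters are
estimated at rate $\sqrt N$, the error is Gaussian, and the information is an integral
against the law of the McKean--Vlasov limit. Local asymptotic normality (LAN) was proved in
\cite{DH} for continuous records; discrete observations are treated in \cite{AHPP,HP}.

Many physical systems are of second order, with noise acting on velocities only. Contrast
estimators for such hypoelliptic IPSs were developed by Amorino and Pilipauskait\.e \cite{AP}
and, in a general multivariate setting, by Iguchi, Beskos and Pavliotis \cite{IBP}. Both works
obtain asymptotic normality under the design condition $N\Delta_n\to0$. Among its motivations,
\cite{IBP} names the Vlasov--Poisson--Fokker--Planck (VPFP) system of plasma physics and
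stellar dynamics. Its hypotheses, however, require Lipschitz dependence on the empirical
measure and so exclude this example. Singular repulsion of Dyson type is studied in
\cite{AMS}, where the limits are again Gaussian.

For the three-dimensional Coulomb force, even the law of large numbers is recent. Bresch,
Jabin and Soler \cite{BJS} introduced energy-weighted $L^q$ bounds on marginals, which Feng and
Wang \cite{FW} used to derive the repulsive VPFP system on a short interval. See \cite{JW,Unif}
for further repulsive results. Duerinckx and Jabin \cite{DJ} have announced a derivation for
both signs. For noiseless systems with milder singularities, they also prove Poisson statistics
for the closest pairs at a fixed time, which lie at distance $N^{-2/3}$.

In this paper we determine the limit experiment for the Coulomb and Newton systems. It depends
on the much rarer encounters at distance $N^{-1}$, during which the force between two particles
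deflects them by an angle of order one. To our knowledge, neither the law of these encounters
nor their effect on inference has been established before.

\subsection{Settings}
For $1\le i\le N$ the state $z_i=(x_i,v_i)\in\R^3\times\R^3$ solves
\begin{equation}\label{ips}
dx_i=v_i\,dt,\qquad dv_i=(\kappa F_i-\gamma v_i)\,dt+\sigma\,dB_i,\qquad
F_i=\frac1N\sum_{j\ne i}K(x_i-x_j),\quad K(x)=\frac{x}{|x|^3}.\tag{IPS}
\end{equation}
The $B_i$ are independent Brownian motions. The $z_i(0)$ are i.i.d.\ with density $f_0$ and
independent of the $B_i$. The parameter $\theta=(\kappa,\gamma)$ lies in the interior of a
compact set $\Theta\subset\R\times(0,\infty)$. The case $\kappa>0$ describes charges, and
$\kappa<0$ describes gravitating masses. The constant $\sigma>0$ is fixed, and our estimators
do not use it. The drift of $v_i$ is $\Lambda_i\theta$, where
$\Lambda_i=[F_i,\,-v_i]\in\R^{3\times2}$.

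There is a unique strong solution up to the time $T_N^*$ at which it leaves every compact set of
collision-free configurations. After $T_N^*$ we send it to a cemetery state. The data are the
states $z_i(t_k)$ at times $t_k=k\Delta_n$, $0\le k\le n$, with $\Delta_n=T/n$ and $n=n(N)$.
Their law is $\P^{n,N}_\theta$. The mean-field equation is
\begin{equation}\label{vpfp}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big((\kappa E_t-\gamma v)f\big)
=\tfrac{\sigma^2}2\Delta_vf,\qquad E_t=K*\rho_t,\quad \rho_t=\int f_t\,dv.\tag{VPFP}
\end{equation}

\subsection{A Motivating Computation}
The following count is heuristic. With a continuous record, the information on $\kappa$ is
proportional to $\sum_i\int|F_i|^2dt$, and the mean field contributes order $N$ to it. A pair
passing at distance $b$ feels a force $N^{-1}b^{-2}$ for a time $b$, so it contributes
$N^{-2}b^{-3}$. The system has about $N^2b^2$ such passages. At $b=1/N$ there are finitely many,
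and each is as informative as the mean field acting on all $N$ particles. Each lasts a time
$1/N$, which suggests that it is visible in the data precisely when $\Delta_n\ll1/N$.

\subsection{Contribution and Organization}
Our main results are the following.
\begin{enumerate}
\item[a.] The close encounters of \eqref{ips} converge, in the sense of additive functionals, to
a Poisson process of Kepler hyperbolas. The convergence holds jointly with the score
(Theorem~\ref{thm:enc}).
\item[b.] Under the design condition $N\Delta_n\to0$ of \cite{AP,IBP}, the experiment is locally
asymptotically mixed normal (LAMN) with an explicit random information. We give an efficient
estimator and a pivotal statistic (Theorem~\ref{thm:fine}).
\item[c.] This threshold is sharp. If $N\Delta_n\to\infty$, however slowly, and
$\Delta_n\le N^{-1/2-\alpha}$, then LAN holds with the mean-field information and a linear
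estimator is efficient (Theorem~\ref{thm:coarse}).
\end{enumerate}

The picture of binary encounters is classical in physics \cite{Cha}. We make it rigorous with a
product of pair correctors, in the spirit of the perturbed test functions of \cite{PSV}. Each
corrector matches the Kepler flow at short range to free hypoelliptic diffusion at long range.
As tools we need density bounds and a quantitative mean-field limit for a stopped system. We
prove them by combining the hierarchy of \cite{BJS} with a splitting of the force, as in
\cite{BJW}, and a bootstrap on a good event, as in \cite{LP}. Theorem~\ref{thm:coarse} uses
coupling by change of measure; compare \cite{GW}.

Section~\ref{sec:main} states the results and Section~\ref{sec:pf} proves them.
Section~\ref{sec:concl} concludes. The auxiliary estimates are proved in the Appendix.

\medskip\noindent\textbf{Notation.}
We write $\P,\E$ under the true parameter $\theta$, $\Rightarrow$ for convergence in law, and
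``w.h.p.'' for ``with probability tending to one''. Put $\langle z\rangle=(1+|z|^2)^{1/2}$. The
empirical measures of the $z_i(t)$ and $x_i(t)$ are $\mu^N_t$ and $\rho^N_t$. The semigroup of one
particle with $\kappa=0$ is $P_t$. We fix a smooth nonincreasing $\chi$ on $\R$, equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$.

\section{Parameter Estimation for Coulomb and Newton Systems}\label{sec:main}

\subsection{Main Assumption and Limiting Objects}

\begin{assump}\label{ass}
There are probability densities $(f_t)_{t\le T}$ with $f_t(z)\le C_m\langle z\rangle^{-m}$ for
every $m$, which solve \eqref{vpfp} in the mild sense: for bounded Lipschitz $\psi$,
\[
\langle f_t,\psi\rangle=\langle f_0,P_t\psi\rangle
+\kappa\int_0^t\langle f_s,E_s\cdot\nabla_vP_{t-s}\psi\rangle\,ds .
\]
\end{assump}

\begin{remark}
This restricts only $f_0$. By Bouchut's theorem \cite{Bou}, if $f_0\in L^1\cap L^\infty$ has a
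velocity moment of order greater than $6$, then for either sign of $\kappa$ there is a global
solution whose field is bounded on bounded time intervals. A bounded force preserves pointwise
polynomial decay, by the flow argument in Appendix~\ref{app:dens}.
\end{remark}

The mean-field information, which is the formula of \cite{IBP} evaluated at the Coulomb kernel,
is $\bar\Gamma/\sigma^2$, where
\[
\bar\Gamma=\int_0^T\bar I_t\,dt,\qquad \bar I_t=\int[E_t(x),-v]^\top[E_t(x),-v]\,f_t(z)\,dz .
\]
This matrix is positive definite. Indeed, $a_1E_t(x)=a_2v$ for $f_t$-a.e.\ $z$ forces $a_2=0$,
and then $a_1=0$ because $\int x\cdot E_t\,\rho_t=\frac12\iint|x-y|^{-1}\rho_t(x)\rho_t(y)>0$.

To describe encounters, set $\zeta_{ij}=(\xi_{ij},u_{ij})=(N(x_i-x_j),\,v_i-v_j)$. In the time
$s=Nt$, an isolated pair follows to leading order the Kepler flow $\Phi_s$ generated by
\[
\T=u\cdot\nabla_\xi+2\kappa K(\xi)\cdot\nabla_u .
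\]
It conserves $H=|u|^2+4\kappa/|\xi|$ and $\ell=|\xi\times u|$. We call a smooth function
$\Psi\ge0$ on $\{\xi\ne0\}$ \emph{admissible} if it is invariant under
$(\xi,u)\mapsto(O\xi,Ou)$ for $O\in O(3)$ and, for some $C$ and $m\ge4$,
\[
\Psi\le C\langle u\rangle^m\big(|\xi|^{-4}+|\xi|^{-m}\big),\qquad
|\nabla\Psi|+|\nabla^2\Psi|\le C\big(\langle u\rangle+|\xi|+|\xi|^{-1}\big)^m .
\]
For $H,\ell>0$, let $[\Psi](H,\ell)=\int_\R\Psi(\Phi_s\zeta)\,ds$ be its integral along an orbit
with these invariants.

Let $\pi_t(y)=\int f_t(z)f_t(z-y)\,dz$ for $y\in\R^6$. Define a measure $\nu$ on $(0,\infty)^2$ by
\begin{equation}\label{nu}
\int\varphi\,d\nu=\frac12\int_0^T\!\!\int_{\R^3}\int_{b\perp u}
\varphi\big(|u|^2,|b||u|\big)\,|u|\,\pi_t(0,u)\,db\,du\,dt .
\end{equation}
This is the flux of pairs with relative velocity $u$ and impact vector $b/N$. Let $\mathcal P$ be
a Poisson process with intensity $\nu$, and put
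\[
\A_N(\Psi)=N\sum_{i<j}\int_0^T\Psi(\zeta_{ij})\,dt,\qquad
\A(\Psi)=\sum_{(H,\ell)\in\mathcal P}[\Psi](H,\ell).
\]
The random information is $\Gamma/\sigma^2$, where, with $\Psi^\circ=2|\xi|^{-4}$,
\begin{equation}\label{Gamma}
\Gamma=\bar\Gamma+\diag(\mathcal J,0),\qquad \mathcal J=\A(\Psi^\circ).
\end{equation}
Integrating along the hyperbola with \eqref{binet} below gives
\[
[\Psi^\circ](H,\ell)=\frac2{\ell^5}\Big\{(12\kappa^2+H\ell^2)\operatorname{arccot}
\frac{2\kappa}{\ell\sqrt H}-6\kappa\ell\sqrt H\Big\},\qquad \operatorname{arccot}\in(0,\pi).
\]
We shall see that $\mathcal J<\infty$ almost surely. It is strictly positive, because $\nu$ has
infinite mass, and it is not constant. For $\kappa=0$ it is a positive $2/3$-stable variable.

\subsection{Construction of the Estimators}
During an encounter the force is of order $N$ and varies on the time scale $1/N$. For fine
grids we therefore replace the Euler prediction by the noiseless flow. Let $V_{i,k}(\vartheta)$
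be the velocity of particle $i$ after time $\Delta_n$ under \eqref{ips} with parameter
$\vartheta$ and $\sigma=0$, started from the configuration observed at $t_k$. Set
\[
\mathcal G(\vartheta)=\frac1N\sum_{i,k}\Lambda_i(t_k)^\top\big(v_i(t_{k+1})-V_{i,k}(\vartheta)\big),
\qquad \hat\Gamma=\frac{\Delta_n}N\sum_{i,k}\Lambda_i(t_k)^\top\Lambda_i(t_k),
\]
and let $\hat\theta$ minimise $|\mathcal G|$ over $\Theta$.

For coarse grids we use a smoothed field as an instrument. Let $\eps=N^{-1/100}$ and
\[
\phi_\eps(x)=\frac{\chi(|x|/\eps)}{|x|},\qquad K^<_\eps=-\nabla\phi_\eps,\qquad
K^>_\eps=K-K^<_\eps,\qquad E^N_t=K^>_\eps*\rho^N_t .
\]
With $\bar\Lambda_i=[E^N_t(x_i),-v_i]$, define
\[
\tilde\theta=\Big(\Delta_n\sum_{i,k}\bar\Lambda_i(t_k)^\top\Lambda_i(t_k)\Big)^{-1}
\sum_{i,k}\bar\Lambda_i(t_k)^\top\big(v_i(t_{k+1})-v_i(t_k)\big).
\]
In its own regime each estimator is well defined w.h.p. Otherwise it is given an arbitrary value.

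\subsection{Asymptotic Results}
Assumption~\ref{ass} is in force throughout. Write
\[
S_N=\frac1{\sqrt N}\sum_i\int_0^T\Lambda_i^\top dB_i,\qquad
\Gamma_N=\frac1N\sum_i\int_0^T\Lambda_i^\top\Lambda_i\,dt,
\]
and define $\bar S_N$ like $S_N$ with $\bar\Lambda_i$ in place of $\Lambda_i$. Let $\mathcal N$ be
a standard Gaussian vector in $\R^2$, independent of $\mathcal P$.

\begin{theorem}[Poisson Limit of Close Encounters]\label{thm:enc}
We have $T_N^*>T$ w.h.p., and $\max_{i<j}\sup_{t\le T}|\xi_{ij}|^{-1}$ is tight. For every
admissible $\Psi$, the sum $\A(\Psi)$ is almost surely finite and
\[
\big(S_N,\ \Gamma_N,\ \A_N(\Psi)\big)\Rightarrow\big(\Gamma^{1/2}\mathcal N,\ \Gamma,\ \A(\Psi)\big).
\]
\end{theorem}

\begin{theorem}[Fine Grids: Mixed Normality]\label{thm:fine}
Let $N\Delta_n\to0$. For every $h\in\R^2$,
\[
\log\frac{d\P^{n,N}_{\theta+h/\sqrt N}}{d\P^{n,N}_\theta}
=\frac{h\cdot S_N}\sigma-\frac{h^\top\Gamma_Nh}{2\sigma^2}+o_\P(1),
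\]
so the experiment is LAMN with information $\Gamma/\sigma^2$. Moreover,
\[
\sqrt N(\hat\theta-\theta)=\sigma\Gamma_N^{-1}S_N+o_\P(1)\Rightarrow\sigma\Gamma^{-1/2}\mathcal N,
\qquad \sqrt N\,\hat\Gamma^{1/2}(\hat\theta-\theta)\Rightarrow\sigma\mathcal N .
\]
\end{theorem}

\begin{theorem}[Coarse Grids: Normality]\label{thm:coarse}
Let $N\Delta_n\to\infty$ and $\Delta_n\le N^{-1/2-\alpha}$ for some $\alpha>0$. Then
$\bar S_N\Rightarrow\bar\Gamma^{1/2}\mathcal N$ and, for every $h\in\R^2$,
\[
\log\frac{d\P^{n,N}_{\theta+h/\sqrt N}}{d\P^{n,N}_\theta}
=\frac{h\cdot\bar S_N}\sigma-\frac{h^\top\bar\Gamma h}{2\sigma^2}+o_\P(1),\qquad
\sqrt N(\tilde\theta-\theta)=\sigma\bar\Gamma^{-1}\bar S_N+o_\P(1).
\]
\end{theorem}

\begin{remark}
In each regime the estimation error is, to first order, the inverse information times the score.
The estimators are therefore efficient in the sense of the convolution theorem \cite{Jeg}. On
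fine grids, the limiting conditional variance of $\sqrt N(\hat\kappa-\kappa)$ is
\[
\frac{\sigma^2}{\bar\Gamma_{11}-\bar\Gamma_{12}^2/\bar\Gamma_{22}+\mathcal J},
\]
which is almost surely smaller than the mean-field value. Confidence regions do not require the
law of $\mathcal J$. One uses $\hat\Gamma$ and the consistent estimator
$(3NT)^{-1}\sum_{i,k}|v_i(t_{k+1})-v_i(t_k)|^2$ of $\sigma^2$.
\end{remark}

\section{Proofs}\label{sec:pf}

\subsection{Preliminaries}
Put $R=N^\eta$ with $\eta>0$ small. We write $a\preceq b$ if $|a|\le R^Cb$ for all large $N$,
\emph{with $C$ independent of $\eta$}. Such bounds are uniform in $t\le T$. Each proof uses
finitely many of them. Hence $\eta$ can be fixed so small that every quantity shown to be
$\preceq N^{-c}$, with $c>0$ independent of $\eta$, tends to zero.

Let $\Omega_0$ be the event that $|z_i(0)|\le R$ and $|x_i(0)-x_j(0)|\ge N^{-3/4}$ for all
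$i\ne j$. A union bound gives $\P(\Omega_0)\to1$. Set $\tau=0$ outside $\Omega_0$. On $\Omega_0$,
let $\tau$ be the first time in $[0,T]$ at which one of the conditions
\begin{equation}\label{stop}
\min_{i<j}|\xi_{ij}|>R^{-1},\quad \max_i|v_i|<R^2,\quad
\max_i\frac1N\sum_{j\ne i}\phi_\eps(x_i-x_j)<R^2,\quad \|E^N_t-E_t\|_\infty<\eps^{1/50}
\end{equation}
fails, with $\tau=\infty$ if there is none. Then $\tau\wedge T<T_N^*$. For $t<\tau$, $t\le T$,
we have $|z_i|\le R^3$, and each $\zeta_{ij}$ lies in
$\mathbb D=\{R^{-1}\le|\xi|\le2NR^3,\ |u|\le2R^2\}$. Let
\[
d(t)=\sup\big\{\langle\mu^N_t-f_t,\psi\rangle:\ |\psi|\le1,\ \mathrm{Lip}\,\psi\le\eps^{-3}\big\}.
\]

\noindent\emph{Two Key Estimates.} The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:dens}
(a) For $k\le3$ and measurable $0\le\varphi\le N^{100}$,
\[
\E\big[\varphi(z_1(t),\dots,z_k(t));\,t<\tau\big]\le R\int_{|z_1|,\dots,|z_k|\le R^3}\varphi+N^{-100}.
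\]
(b) For each compact $\mathcal C\subset\R^6$ there is a constant $C$ such that, for large $N$,
$\P(\zeta_{12}(t)\in\mathcal C,\ t<\tau)\le CN^{-3}$ for all $t\le T$.
\end{lemma}

\begin{lemma}\label{lem:mf}
We have $\E[d(t);\,t<\tau]\preceq\eps$. Moreover, w.h.p.\ $\tau>0$ and the last three conditions
in \eqref{stop} hold at time $\tau\wedge T$.
\end{lemma}

For a function $\varphi$ bounded by $N^{20}$ on $\mathbb D$, put
$\|\varphi\|=N^{-10}+\int_{\mathbb D}|\varphi|$. The pair variables satisfy
\begin{equation}\label{pair}
d\xi_{ij}=Nu_{ij}\,dt,\qquad du_{ij}=\big(2\kappa NK(\xi_{ij})+b_{ij}\big)dt+\sigma\,d(B_i-B_j),
\end{equation}
where $b_{ij}$ collects the friction and the forces of third particles. Thus
$|b_{ij}|\le C\beta_{ij}$ before $\tau$, with
$\beta_{ij}=R^2+N\sum_{k\ne i,j}(|\xi_{ik}|^{-2}+|\xi_{jk}|^{-2})$. Lemma~\ref{lem:dens}(a) and
a change of variables give
\begin{align}
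\E\Big[\sum_{i,j,k\text{ distinct}}|\varphi(\zeta_{ij})|\,|\varphi'(\zeta_{ik})|;\,t<\tau\Big]
&\preceq N^{-3}\|\varphi\|\,\|\varphi'\|,\label{M2}\\
\E\Big[\sum_{i<j}\beta_{ij}|\varphi(\zeta_{ij})|;\,t<\tau\Big]&\preceq N^{-1}\|\varphi\|.\label{M1}
\end{align}
For the third-particle terms in \eqref{M1}, use \eqref{M2} and $\||\xi|^{-2}\|\preceq N$.

We split $F_i=E^N_t(x_i)+F_i^<$. Here $F_i^<=N\sum_{j\ne i}\tilde K(\xi_{ij})$, where
$\tilde K=K$ for $|\xi|\le N\eps$ and $|\tilde K|\le C|\xi|^{-2}1_{|\xi|\le2N\eps}$. In particular
$\|\tilde K\|\preceq N\eps$, so
\begin{equation}\label{short}
\E\big[|F_1^<(t)|;\,t<\tau\big]\preceq\eps .
\end{equation}

\begin{lemma}\label{lem:info}
The following two processes tend to zero in $L^1(0,\tau\wedge T)$, in probability:
\[
\frac1N\sum_i\bar\Lambda_i^\top\bar\Lambda_i-\bar I_t,\qquad
\frac1N\sum_i\Lambda_i^\top\Lambda_i-\bar I_t-\diag\Big(N\sum_{i<j}\Psi^\circ(\zeta_{ij}),\,0\Big).
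\]
\end{lemma}

\begin{proof}
The entries of $\chi(|z|/R^3)[E^N_t,-v]^\top[E^N_t,-v]$ are $\preceq1$, with Lipschitz constant
$\preceq\eps^{-3}$. By Lemma~\ref{lem:mf} we may replace $\mu^N_t$ by $f_t$, and by \eqref{stop}
we may then replace $E^N_t$ by $E_t$. This proves the first claim. For the second, the terms
linear in $F_i^<$ have mean $\preceq\eps$ by \eqref{short}. In $N^{-1}\sum_i|F_i^<|^2$, the terms
with three distinct indices have absolute mean $\preceq\eps^2$ by \eqref{M2}. What remains is
$2N\sum_{i<j}|\tilde K(\xi_{ij})|^2$. Replacing $\tilde K$ by $K$ costs $\preceq(N\eps)^{-1}$ by
\eqref{M1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:enc}}
Fix an admissible $\Psi$ and set $g=1-e^{-[\Psi]}$. Until Step VII, all integrals along particle
paths are stopped at $\tau\wedge T$.

\medskip\noindent\textbf{Step I: Kepler orbits.} On an orbit with $H,\ell>0$,
\begin{equation}\label{kep}
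\frac{d^2}{ds^2}|\xi|^2=H+|u|^2>0,\qquad \ell^2\le|\xi|^2|u|^2=H|\xi|^2-4\kappa|\xi| .
\end{equation}
Let $Y$ be the inverse radius, as a function of the polar angle $\omega$ measured from a starting
point $(\xi,u)$. Binet's equation $Y''+Y=-2\kappa/\ell^2$ gives
\begin{equation}\label{binet}
Y(\omega)=\Big(\frac1{|\xi|}+\frac{2\kappa}{\ell^2}\Big)\cos\omega
-\frac{\xi\cdot u}{|\xi|\ell}\sin\omega-\frac{2\kappa}{\ell^2},\qquad ds=\frac{d\omega}{\ell Y^2}.
\end{equation}
The radial and tangential velocities are $-\ell Y'$ and $\ell Y$. The orbit reaches infinity at
the first zero $\omega_*<2\pi$ of $Y$, which is simple.

For invariant $\varphi\ge0$, polar coordinates give
$\int_{H>0}\varphi\,d\xi\,du=4\pi^2\iint[\varphi]\,\ell\,d\ell\,dH$. Let
$\nu_m=(1+H)^{-m}\ell\,d\ell\,dH$. By Assumption~\ref{ass}, $\nu\le C_m\nu_m$ for every $m$. By
\eqref{kep}, for $m\ge3$ and $r\le1$,
\begin{equation}\label{peri}
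\nu_m\big(\text{orbits that meet }\{|\xi|\le r\}\big)\le Cr .
\end{equation}
Use \eqref{peri} with $r=1$, and the integral formula with
$\varphi=\Psi1_{|\xi|>1}(1+H)^{-m}$. This gives $\int g\,d\nu_m<\infty$ for large $m$. In
particular $\A(\Psi)<\infty$ almost surely.

\medskip\noindent\textbf{Step II: Truncation.} Let $M=R^{C_0}$ and
\[
\Psi_N=\Psi\cdot\chi(|\xi|/M)\,\big(1-\chi(MH)\big)\big(1-\chi(M\ell)\big)\chi(H/R^5).
\]
We claim that $\A_N(\Psi-\Psi_N)\to0$ in probability for a suitable $C_0$ independent of $\eta$.

The last factor equals one on $\mathbb D$. The integral of $\Psi$ over the part of $\mathbb D$
where $|\xi|\ge M$, $|H|\le2/M$ or $\ell\le2/M$ is at most $R^C/M$, with $C$ independent of $C_0$.
Indeed, for fixed $\xi$ the last two conditions confine $u$ to a set of volume at most $R^C/M$. By
\eqref{M1}, this region is negligible when $C_0$ is large.

It remains to exclude bound pairs, for which $H\le-1/M$. The function $\varphi=\chi(3+2MH)$ equals
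one there. It is supported in $|\xi|\le8|\kappa|M$, and it satisfies $\T\varphi=0$ and
$\|\nabla_u\varphi\|+\|\Delta_u\varphi\|\preceq1$. On $\Omega_0$, the nonnegative process
$\sum_{i<j}\varphi(\zeta_{ij})$ starts from zero. By \eqref{pair} and \eqref{M1}, the total
variation of its drift has mean $\preceq N^{-1}$. Optional stopping shows that it reaches one
before $\tau\wedge T$ with probability $\preceq N^{-1}$. This proves the claim.

\medskip\noindent\textbf{Step III: The inner corrector.} Let
$G(\zeta)=\int_0^\infty\Psi_N(\Phi_s\zeta)\,ds$ for $H,\ell>0$, and $G=0$ otherwise. Then
$\T G=-\Psi_N$. By \eqref{kep}, the quantities $\ell$, $1/\ell$, $|u|$ and $1/|\xi|$ are all
$\preceq1$ on $\supp G$.

Write $G$ as an integral over $\omega\in(0,\omega_*)$ using \eqref{binet}. The integrand vanishes
when $Y\le1/(2M)$, so we may differentiate under the integral sign. Thus $G$ is smooth, and since
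$|\nabla_u\ell|\le|\xi|$ and $|\nabla_u^2\ell|\le C|\xi|^2/\ell$,
\[
|\nabla_uG|\preceq1+|\xi|,\qquad|\nabla_u^2G|\preceq(1+|\xi|)^2 .
\]
The same formula, started from infinity, shows that $g_N=1-e^{-[\Psi_N]}$ has gradient $\preceq1$
in $(H,\ell)$. For fixed $\xi$, the $u$-section of $\supp G$ has volume $\preceq(1+|\xi|)^{-2}$.

Set $W=N^{1/10}$ and $\win=(1-e^{-G})\chi(|\xi|/W)$. The preceding bounds give
\begin{equation}\label{in}
\|\win\|\preceq W,\qquad\|\nabla_u\win\|\preceq W^2,\qquad\|\Delta_u\win\|\preceq W^3 .
\end{equation}
Consider the shell $W\le|\xi|\le2W$. By the convexity in \eqref{kep}, $G=[\Psi_N]$ there if
$\xi\cdot u<0$, and $G=0$ otherwise. Hence
\begin{equation}\label{Tin}
\T\win=-\Psi_N(1-\win)+\psi,\qquad
\psi=g_N(H,\ell)\,\big(u\cdot\nabla_\xi[\chi(|\xi|/W)]\big)^+ .
\end{equation}
The function $\psi$ is smooth and even, with $0\le\psi\preceq1/W$, and its support has volume
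$\preceq W$. On this support $|u|^2\ge1/(2M)$, and the angle between $u$ and $-\xi$ is
$\preceq1/W$.

\medskip\noindent\textbf{Step IV: The outer corrector.} Let $(\xi_t,u_t)$ be the diffusion with
generator $Nu\cdot\nabla_\xi+\sigma^2\Delta_u$ started from $(\xi,u)$, and let $Q_t$ be its
semigroup. For each noise path, the map $(\xi,u)\mapsto(\xi_t,u_t)$ preserves volume. Put
$\delta=\eps^{1/10}$ and $\wout=N\int_0^\delta Q_t\psi\,dt$. Then
\begin{equation}\label{out}
(Nu\cdot\nabla_\xi+\sigma^2\Delta_u)\wout=NQ_\delta\psi-N\psi,\qquad
\|\wout\|\preceq N\delta,\qquad\|\nabla_u\wout\|\preceq N\sqrt\delta .
\end{equation}
The last bound uses the Gaussian estimate
$\|\nabla_uQ_t\psi\|_{L^1}\le Ct^{-1/2}\|\psi\|_{L^1}$. We need two more bounds:
\begin{equation}\label{out2}
0\le\wout\le1-\chi(|\xi|/W)+N^{-50},\qquad \|K\cdot\nabla_u\wout\|\preceq W^{-1}+\delta^{2/5}.
\end{equation}

To prove them we may restrict to the event that $|u_t-u|\le Rt^{2/5}$ for all $t\le\delta$, whose
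complement has probability $O(e^{-cR^2})$. Suppose that $(\xi_t,u_t)\in\supp\psi$ for some
$t\le\delta$. Then $|u_s-u_t|\le|u_t|/10$ for $s\le t$. So $\xi_s=\xi_t-N\int_s^tu_r\,dr$ lies in a
narrow cone around $-u_t$. It follows that $|\xi_s|$ decreases on $[0,t]$ and that
$|\xi|^{-1}\preceq(W+Nt)^{-1}$. Up to the last visit to $\supp\psi$ we therefore have
$N\psi(\xi_s,u_s)\le\frac d{ds}\chi(|\xi_s|/W)$. Integration gives the first bound.

For the second, let $\mathsf n=\xi/|\xi|$ and $\partial=\mathsf n\cdot(\nabla_u+Nt\nabla_\xi)$,
with $\mathsf n$ held fixed. Then
\[
K\cdot\nabla_u\wout(\xi,u)=\frac N{|\xi|^2}\int_0^\delta\E\big[(\partial\psi)(\xi_t,u_t)\big]dt .
\]
On $\supp\psi$ we have $|\partial H|\preceq1+Nt/W^2$. For the angular momentum we use that the
force is central, that is, $\xi\times\mathsf n=0$:
\[
|\partial\ell|\le|(\xi_t-Ntu_t)\times\mathsf n|
=N\Big|\int_0^t(u_s-u_t)\,ds\times\mathsf n\Big|\preceq Nt^{7/5}.
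\]
Thus $|\partial\psi|\preceq W^{-1}(1+Nt/W+Nt^{7/5})$. By preservation of volume,
\[
\|K\cdot\nabla_u\wout\|\preceq N^{-10}+N\int_0^\delta\frac{1+Nt/W+Nt^{7/5}}{(W+Nt)^2}\,dt
\preceq W^{-1}+\delta^{2/5}.
\]

\medskip\noindent\textbf{Step V: The encounter rate.} Let $p_\delta$ be the Gaussian transition
density of $(\xi_t/N,u_t)$ at time $\delta$. The function
\[
\tilde\psi(x,u)=N^3Q_\delta\psi(Nx,u)=\int p_\delta\big((x,u),(\xi'/N,u')\big)\psi(\xi',u')\,d\xi'du'
\]
is even. Its supremum and Lipschitz constant are $\preceq\delta^{-8}$. Since
$\delta^{-8}\eps=\eps^{1/5}$, Lemma~\ref{lem:mf} gives
\begin{equation}\label{lln}
\E\Big[\Big|N\sum_{i<j}Q_\delta\psi(\zeta_{ij})-\lambda_N(t)\Big|;\,t<\tau\Big]\preceq\eps^{1/5},
\qquad\lambda_N(t)=\frac12\int\tilde\psi\,\pi_t .
\end{equation}

We have $\lambda_N(t)=\frac12\int\psi(\xi,u)\,\pi_t^\delta(\xi/N,u)\,d\xi\,du$, where
$\pi^\delta_t=\int\pi_t(y)p_\delta(y,\cdot)\,dy$. Because $\pi_t$ is continuous,
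$\pi^\delta_t(\xi/N,u)\to\pi_t(0,u)$ uniformly in $|\xi|\le2W$. Also
$\pi^\delta_t\le C_m\langle u\rangle^{-m}$. Replacing $H$ by $|u|^2$ in \eqref{Tin} changes
$\lambda_N(t)$ by $\preceq1/W$.

Now write $\xi=b-su/|u|$ with $b\perp u$ and $s>0$. Then $\ell=|b||u|$, and the last factor of
$\psi$ has $s$-integral $|u|\chi(|b|/W)$. Finally, $g_N\le g$ and $g_N\to g$ pointwise. Dominated
convergence, justified by Step I, yields
\begin{equation}\label{rate}
\int_0^T\lambda_N(t)\,dt\to\int g\,d\nu .
\end{equation}

\medskip\noindent\textbf{Step VI: An approximate martingale.} Let $a\in\R^2$ and let $\Psi'$ be
admissible. Apply Steps II--V to $\Psi=\Psi'+\frac12a_1^2\Psi^\circ$, and put $w=\win+\wout$. By
\eqref{out2}, $|1-w|\le1$. With $S_N(t)$ and $\A_{N,t}$ denoting the integrals up to time $t$,
define the uniformly bounded processes
\[
\mathcal H_t=\prod_{i<j}\big(1-w(\zeta_{ij})\big),\qquad
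\mathcal Y_t=\exp\Big\{\mathrm ia\cdot S_N(t)-\A_{N,t}(\Psi')
+\int_0^t\big(\tfrac12a^\top\bar I_sa+\lambda_N(s)\big)ds\Big\}.
\]
Call a drift \emph{negligible} if its $L^1(0,\tau\wedge T)$ norm tends to zero in probability. By
Lemma~\ref{lem:info} and Step II, the drift of $\mathcal Y$ is
$\mathcal Y\,(\lambda_N-N\sum_{i<j}\Psi_N(\zeta_{ij}))$, up to a negligible term. By \eqref{pair},
\eqref{Tin} and \eqref{out}, the drift of $w(\zeta_{ij})$ is
\[
-N\Psi_N(1-w)+NQ_\delta\psi+\Big\{\sigma^2\Delta_u\win+b_{ij}\cdot\nabla_uw
+2\kappa NK\cdot\nabla_u\wout-N\Psi_N\wout\Big\}.
\]
Apply It\^o's formula to $\mathcal Y\mathcal H$. The two terms in $N\sum\Psi_N$ cancel, and the
drift is
\[
\mathcal Y\mathcal H\Big(\lambda_N-N\sum_{i<j}Q_\delta\psi(\zeta_{ij})\Big)
\]
plus four remainders. Every partial product of the factors of $\mathcal H$ has modulus at most one.
So \eqref{M2}, \eqref{M1}, \eqref{in}, \eqref{out} and \eqref{out2} bound their absolute means on
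$\{t<\tau\}$ as follows.
\begin{itemize}
\item The terms in braces, summed over pairs, are
$\preceq W^3/N+\sqrt\delta+W^{-1}+\delta^{2/5}$.
\item Restoring the missing factor $1-w(\zeta_{ij})$ in front of $NQ_\delta\psi(\zeta_{ij})$ costs
at most $CN\sum(w\,Q_\delta\psi)(\zeta_{ij})$, whose mean is $\preceq N^{-2}\delta^{-8}$.
\item Two factors of $\mathcal H$ have a nonzero bracket only if they share a particle. These terms
are $\preceq N^{-3}\|\nabla_uw\|^2\preceq N^{-1}$.
\item The bracket of $S_N$ with $w(\zeta_{ij})$ has density
$\sigma N^{-1/2}(\Lambda_i-\Lambda_j)^\top\nabla_uw$. This is at most
$CN^{-1/2}(\beta_{ij}|\nabla_uw|+N|K\cdot\nabla_uw|)$, and the sum over pairs is
$\preceq N^{-1/2}W^2$.
\end{itemize}
Together with \eqref{lln}, this shows that the drift of $\mathcal Y\mathcal H$ is negligible. Stop
also when its accumulated variation reaches one. The martingale part is then bounded, so
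$\E[(\mathcal Y\mathcal H)_{\tau\wedge T}]-\E[\mathcal H_0]\to0$.

At any fixed time, $|1-\mathcal H_t|\le\sum w(\zeta_{ij})$, whose mean on $\{t<\tau\}$ is
$\preceq\delta$. Since $\tau>0$ w.h.p., we obtain
\begin{equation}\label{mart}
\E\big[(\mathcal Y\mathcal H)_{\tau\wedge T}\big]\to1 .
\end{equation}

\medskip\noindent\textbf{Step VII: Conclusion.} First take $a=0$ and
$\Psi'=\langle u\rangle|\xi|^{-1}\chi(|\xi|/r)$ with $0<r<1/2$. Only multiplicative constants
depend on $r$, so one $\eta$ serves for all $r$. By \eqref{mart}, \eqref{rate}, \eqref{peri} and
$|\mathcal H|\le1$,
\[
\liminf_N\E\,e^{-\A_N(\Psi')}\ge e^{-Cr}.
\]
Now $|\frac d{dt}\log|\xi_{ij}||\le N|u_{ij}|/|\xi_{ij}|$. So if some $|\xi_{ij}|$ falls from $r$ to
$r/3$, then $\A_N(\Psi')\ge1$. Hence
\[
\limsup_N\P\Big(\min_{i<j}\ \inf_{t\le\tau\wedge T}|\xi_{ij}|\le r/3\Big)\le Cr .
\]
With Lemma~\ref{lem:mf}, this shows that $\tau>T$ w.h.p.\ and proves the first two assertions.

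For general $a$ and $\Psi'$ we now have $\mathcal H_T\to1$ in probability. So \eqref{mart} and the
exponential formula for Poisson processes give
\[
\E\,e^{\mathrm ia\cdot S_N-\A_N(\Psi')}\to\exp\Big\{-\tfrac12a^\top\bar\Gamma a-\int g\,d\nu\Big\}
=\E\exp\big\{-\tfrac12a^\top\Gamma a-\A(\Psi')\big\}.
\]
Take for $\Psi'$ all nonnegative combinations of a given admissible function and $\Psi^\circ$. By
Lemma~\ref{lem:info}, $\Gamma_N=\bar\Gamma+\diag(\A_N(\Psi^\circ),0)+o_\P(1)$. The continuity
theorem for Fourier--Laplace transforms finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:fine}}
Write $\Delta=\Delta_n$. We pass from paths to discrete data by an argument in the spirit of
\cite{LY}.

\begin{lemma}\label{lem:transfer}
Let $Z_N\ge0$ satisfy $\E Z_N\le1$ and $Z_N\Rightarrow Z$, where $Z>0$ and $\E Z=1$. Suppose that
$Z_N$ equals a function of the data up to $o_\P(1)$. Suppose also that the law of the data under
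$Z_N\cdot\P$ is within $o(1)$ of $\P^{n,N}_{\theta+h/\sqrt N}$ in total variation. Then
$\log(d\P^{n,N}_{\theta+h/\sqrt N}/d\P^{n,N}_\theta)=\log Z_N+o_\P(1)$.
\end{lemma}

\begin{proof}
The $Z_N$ are uniformly integrable. By truncation, $Z_N$ is within $o(1)$ in $L^1$ of a function
of the data, hence of $\E[Z_N\mid\text{data}]$. The latter is within $o(1)$ in $L^1$ of the
likelihood ratio. Since $Z>0$, we may take logarithms.
\end{proof}

\noindent\textbf{Step I: Freezing the regressors.} Put
$D_i=N^2\sum_{j\ne i}\langle u_{ij}\rangle|\xi_{ij}|^{-3}$, so that $|\dot F_i|\le CD_i$. By
\eqref{M2} and Theorem~\ref{thm:enc},
\begin{equation}\label{D}
N^{-3}\sum_i\int_0^TD_i^2\,dt=2\A_N\big(\langle u\rangle^2|\xi|^{-6}\big)+o_\P(1)=O_\P(1).
\end{equation}
Consequently
\begin{equation}\label{freeze}
\frac1N\sum_{i,k}\int_{t_k}^{t_{k+1}}|\Lambda_i(t)-\Lambda_i(t_k)|^2dt
=O_\P\big((N\Delta)^2+\Delta\big)=o_\P(1).
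\end{equation}
Hence both $\hat\Gamma$ and $N^{-1}\sum_{i,k}\Lambda_i(t_k)^\top\int_{t_k}^{t_{k+1}}\Lambda_i\,dt$
equal $\Gamma_N+o_\P(1)$. By Lenglart's inequality,
$N^{-1/2}\sum_{i,k}\Lambda_i(t_k)^\top(B_i(t_{k+1})-B_i(t_k))=S_N+o_\P(1)$.

By H\"older's inequality, the oscillation of any $\log|\xi_{ij}|$ over any sampling step is at most
$(N\Delta)^{3/4}\A_N(|u|^4|\xi|^{-4})^{1/4}=o_\P(1)$. So w.h.p.\ no distance changes by more than a
factor two within a step.

\medskip\noindent\textbf{Step II: Comparison with the noiseless flow.} Fix $k$ and
$\vartheta\in\Theta$, and mark by a tilde the flow that defines $V_{i,k}(\vartheta)$. On
$[t_k,t_{k+1}]$,
\[
v_i-\tilde v_i=\sigma\big(B_i-B_i(t_k)\big)+\int_{t_k}^{\cdot}\Lambda_i(\theta-\vartheta)\,dt+r_i,
\qquad r_i=\int_{t_k}^{\cdot}(\Lambda_i-\tilde\Lambda_i)\vartheta\,dt .
\]
Let $e_i$ be the supremum of $|v_i-\tilde v_i|$ in this step, up to the first time that one of these
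differences reaches one. Until then $|x_i-\tilde x_i|\le\Delta e_i\le\Delta$. By
Theorem~\ref{thm:enc}, w.h.p.\ this is less than a quarter of the smallest interparticle distance.
Therefore
\[
|r_i|\le(\mathsf Ae)_i:=C\Delta e_i+C\Delta^2N^2\sum_{j\ne i}|\xi_{ij}(t_k)|^{-3}(e_i+e_j).
\]
The nonnegative matrix $\mathsf A$ is known at time $t_k$ and does not depend on $\vartheta$. Let
$\mathsf a_{i,k}$ be its row sums. By Step I, $\mathsf a_{i,k}\le C\Delta(1+\Delta D_i(t))$
throughout the step. So \eqref{D} and the Cauchy--Schwarz inequality give
\[
\max_{i,k}\mathsf a_{i,k}=O_\P\big(\Delta+(N\Delta)^{3/2}\big),\qquad
\mathcal Q:=\frac1N\sum_{i,k}|\Lambda_i(t_k)|\,\mathsf a_{i,k}=O_\P(1).
\]
Componentwise we have $e\le\mathsf b+\mathsf Ae$, where
\[
\mathsf b_i=\sigma\sup_{[t_k,t_{k+1}]}|B_i-B_i(t_k)|+|\vartheta-\theta|\,(N\Delta\tr\Gamma_N)^{1/2}.
\]
Thus w.h.p.\ $\max e_i\le2\max\mathsf b_i<1$ for all $k$ and $\vartheta$, and the flow exists over
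every step. Moreover $|r_i|\le\sum_{m\ge1}(\mathsf A^m\mathsf b)_i$.

When $\max_i\mathsf a_{i,k}\le1/2$, an event known at time $t_k$, the $i$-th row sum of
$\sum_{m\ge1}\mathsf A^m$ is at most $2\mathsf a_{i,k}$. In the resulting bound for
$N^{-1}\sum_{i,k}|\Lambda_i(t_k)||r_i|$, the Brownian part is a sum of nonnegative terms with
compensator at most $C\sqrt\Delta\,\mathcal Q$. It is therefore $O_\P(\sqrt\Delta)$. The other part
is $O_\P(\sqrt{N\Delta})|\vartheta-\theta|$. Uniformly in $\vartheta\in\Theta$, we have shown that
\begin{equation}\label{expand}
\mathcal G(\vartheta)=\sigma N^{-1/2}S_N+\Gamma_N(\theta-\vartheta)
+o_\P(1)\big(N^{-1/2}+|\vartheta-\theta|\big).
\end{equation}

\medskip\noindent\textbf{Step III: Conclusion.} Let
$\theta^*=\theta+\sigma N^{-1/2}\Gamma_N^{-1}S_N$, which lies in $\Theta$ w.h.p. Then
$|\mathcal G(\hat\theta)|\le|\mathcal G(\theta^*)|=o_\P(N^{-1/2})$. Since $\Gamma_N^{-1}$ is tight,
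\eqref{expand} gives $\hat\theta-\theta^*=o_\P(N^{-1/2})$. The limit laws follow from
Theorem~\ref{thm:enc}.

By Girsanov's theorem and localisation, the likelihood ratio of the continuous record on
$\{T_N^*>T\}$ is $Z_N=\exp\{h\cdot S_N/\sigma-h^\top\Gamma_Nh/(2\sigma^2)\}$. Put $Z_N=0$ elsewhere.
Its limit in law has mean one by Theorem~\ref{thm:enc}. Hence $\E Z_N\to1$, that is, $T_N^*>T$
w.h.p.\ under $\theta+h/\sqrt N$ as well. Finally, $S_N=\sqrt N\mathcal G(\theta)/\sigma+o_\P(1)$
and $\Gamma_N=\hat\Gamma+o_\P(1)$. So Lemma~\ref{lem:transfer} applies.\qed

\subsection{Proof of Theorem \ref{thm:coarse}}
We stop the stochastic integrals at $\tau$, which exceeds $T$ w.h.p.

\medskip\noindent\textbf{Step I: The estimator.} Lemma~\ref{lem:info} and the martingale central
limit theorem give $\bar S_N\Rightarrow\bar\Gamma^{1/2}\mathcal N$. Before $\tau$, the path
$t\mapsto E^N_t(x_i(t))$ has Lipschitz constant $\preceq\eps^{-3}$. So the left side of
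\eqref{freeze}, with $\bar\Lambda_i$ in place of $\Lambda_i$, is $o_\P(1)$. Together with
\eqref{short}, this gives
\[
\frac\Delta N\sum_{i,k}\bar\Lambda_i(t_k)^\top\Lambda_i(t_k)=\bar\Gamma+o_\P(1),\qquad
\frac1{\sqrt N}\sum_{i,k}\bar\Lambda_i(t_k)^\top\big(B_i(t_{k+1})-B_i(t_k)\big)=\bar S_N+o_\P(1).
\]
The remaining term in $\tilde\theta-\theta$ comes from
\[
\frac1N\sum_{i,k}\bar\Lambda_i(t_k)^\top\int_{t_k}^{t_{k+1}}(t_{k+1}-t)\,d\Lambda_i(t)\,\theta .
\]
Here $|\bar\Lambda_i|\preceq1$, and \eqref{M1} gives
$\E[|\dot F_i|+|\Lambda_i|;\,t<\tau]\preceq1$. So the finite-variation part has absolute mean
$\preceq\Delta$, and the martingale part has absolute mean $\preceq\Delta N^{-1/2}$. Both are
$o(N^{-1/2})$. This proves the expansion of $\tilde\theta$. It also shows that $\bar S_N$ is a
function of the data up to $o_\P(1)$.

\medskip\noindent\textbf{Step II: Reduction to a shift of the paths.} Write
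$\theta'=(\kappa',\gamma')=\theta+h/\sqrt N$. Let $\bar Z_N$ be the stochastic exponential of
$h\cdot\bar S_N/\sigma$, and let $\bar\P=\bar Z_N\cdot\P$. The $\bar Z_N$ converge in law to a
log-normal variable of mean one, so $\bar\P$ is contiguous to $\P$. By Lemma~\ref{lem:transfer}, it
suffices to show that the law of the data under $\bar\P$ is within $o(1)$ of $\P^{n,N}_{\theta'}$.

Under $\bar\P$, the drift of $v_i$ is $\Lambda_i\theta'-h_1N^{-1/2}F_i^<$. Let $y_i$ be adapted
$C^2$ paths with $y_i(0)=\dot y_i(0)=0$. Then $(x_i+y_i,\,v_i+\dot y_i)$ solves \eqref{ips} with
parameter $\theta'$ and the additional drift
\[
c_i=\ddot y_i+\gamma'\dot y_i-\kappa'\big(F_i(x+y)-F_i(x)\big)-h_1N^{-1/2}F_i^< .
\]
We shall find $y$ such that, under $\P$ and hence under $\bar\P$,
\begin{equation}\label{goal}
\sum_i\int_0^T|c_i|^2dt\to0\ \text{in probability},\qquad
y=\dot y=0\ \text{at all sampling times, w.h.p.}
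\end{equation}
The shifted paths will be collision-free w.h.p. Stop $c$ when its energy reaches one. The Girsanov
transformation that removes it changes $\bar\P$ by $o(1)$ in total variation. By pathwise
uniqueness, the law of the shifted paths is then within $o(1)$ of the law of \eqref{ips} under
$\theta'$. Since w.h.p.\ the shift leaves the data unchanged, \eqref{goal} proves the theorem.

\medskip\noindent\textbf{Step III: The shift of an isolated pair.} For an $\R^3$-valued function
$X(\xi,u)$, put
\[
\mathcal RX=\T^2X-2\kappa(\nabla K)X-K .
\]
If $\kappa\ne0$, then $X_0=\xi/(6\kappa)$ solves $\mathcal RX_0=0$, because $\T^2\xi=2\kappa K$ and
$(\nabla K)\xi=-2K$. If $\kappa=0$, a solution on $\{\ell>0\}$ is
$X_0=\int_0^{\xi\cdot u/|u|^2}sK(\xi-su)\,ds$. Let
\[
X=X_0\,\varpi(H,\ell)\,\chi_L,\qquad \chi_L=\chi(|\xi|/L),
\]
where $0\le\varpi\le1$ is smooth with compact support in $(0,\infty)^2$. Then $X$ is smooth,
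$O(3)$-equivariant (in particular odd) and compactly supported in $\{\xi\ne0\}$. Also
\[
\mathcal RX=(\varpi\chi_L-1)K+\varpi\big(2\,\T\chi_L\,\T X_0+X_0\,\T^2\chi_L\big).
\]
On $\supp\varpi$ we have $|X_0|\le C\langle\xi\rangle$ and $|\T X_0|\le C$. So along each orbit the
last term is $O(1/L)$ during a time $O(L)$. As $L\to\infty$, it follows that $[|\mathcal RX|^2]$
tends to $(1-\varpi)^2[|K|^2]$, uniformly on $\supp\varpi$. The function $|\mathcal RX|^2$ is
admissible. Letting $L\to\infty$ and then $\varpi\uparrow1$, we can make $\A(|\mathcal RX|^2)$
arbitrarily small in probability.

\medskip\noindent\textbf{Step IV: The shift of the system.} Fix $X$ and a compact neighbourhood
$\mathcal C\subset\{\xi\ne0\}$ of its support. Call a pair \emph{active} when
$\zeta_{ij}\in\mathcal C$. W.h.p., no third particle ever comes within $N^{-2/5}$ of a member of an
active pair. Indeed, such a triple would be present, with slightly larger radii, at a point of a
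time grid of mesh $1/(NR^2)$. By \eqref{M2} this has probability
$\preceq N\cdot N^{-3}\cdot N^{9/5}=N^{-1/5}$. We work on the complementary event, where
$|b_{ij}|\le CN^{4/5}$ for active pairs.

Let $\varrho$ be a smooth probability density supported in $(0,s_0)$, with $s_0$ small and fixed.
Define
\[
y_i(t)=h_1N^{-3/2}\sum_{j\ne i}\tilde X_{ij}(Nt),\qquad
\tilde X_{ij}(s)=\int\varrho(s')\,X\big(\zeta_{ij}((s-s')/N)\big)\,ds',
\]
where the integrand is zero at negative times. W.h.p.\ all Brownian increments over times at most
$1/N$ are uniformly $o(1)$. So by \eqref{pair}, a pair that meets $\supp X$ during $[s-s_0,s]$, in
rescaled time, stays in $\mathcal C$ and within $o(1)$ of a Kepler arc during that interval.
Therefore, for $m=0,1,2$,
\begin{equation}\label{moll}
\tilde X_{ij}^{(m)}(Nt)=\T^mX(\zeta_{ij}(t))+\big(O(s_0)+o(1)\big)1_{\mathcal C}(\zeta_{ij}(t)).
\end{equation}
In particular, $y_i=\dot y_i=0$ unless $i$ belongs to an active pair. By Lemma~\ref{lem:dens}(b),
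the probability that some pair is active at some sampling time is at most $C/(N\Delta)+o(1)$, which
tends to zero. This is the second part of \eqref{goal}. Also $|y_i|=O(N^{-3/2})$, so the shift
creates no collision.

For an active pair, the shift changes $\xi_{ij}$ by $2h_1N^{-1/2}\tilde X_{ij}$. Any other pair
with a shifted member is at distance at least $N^{-2/5}$, so its contribution to $F_i$ changes by
$O(N^{-13/10})$. Taylor's formula and \eqref{moll} give
\[
c_i=h_1\sqrt N\sum_{j\ne i}\varphi(\zeta_{ij})+c_i',\qquad \varphi=\mathcal RX+K-\tilde K,\qquad
\sum_i|c_i'|^2\le\big(O(s_0^2)+o(1)\big)N\sum_{i<j}1_{\mathcal C}(\zeta_{ij}).
\]
Now $\A_N(1_{\mathcal C})=O_\P(1)$ by Theorem~\ref{thm:enc}. Since $\|\varphi\|\preceq N\eps$, the
argument of Lemma~\ref{lem:info} gives
\[
N\sum_i\int_0^T\Big|\sum_{j\ne i}\varphi(\zeta_{ij})\Big|^2dt=2\A_N(|\mathcal RX|^2)+o_\P(1)
\Rightarrow2\A(|\mathcal RX|^2).
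\]
Choose first $X$ as in Step III and then $s_0$. A diagonal argument gives \eqref{goal}.\qed

\section{Conclusion}\label{sec:concl}
For the Coulomb and Newton forces, the mean-field limit does not determine the information in the
data. Close encounters add a random term of the same order. It is fully available when
$N\Delta_n\to0$, and lost on the coarser grids of Theorem~\ref{thm:coarse}. The design condition of
\cite{AP,IBP} thus marks a change in the experiment itself. We have not treated the boundary case
$N\Delta_n\to c\in(0,\infty)$, steps of order $N^{-1/2}$ or larger, observations of positions alone,
or efficient estimation of $\sigma$.

\appendix
\section{Proofs of the Key Estimates}
Let $q=1+300/\eta$, and let $p$ be the conjugate exponent. Constants in this appendix may depend on
$\eta$, but not on $N$ or $k$.

\subsection{Auxiliary Results}
The first lemma is Stein's Littlewood--Paley argument \cite{Ste}, applied to the velocity gradient.

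\begin{lemma}\label{lem:lps}
On $\R^{6k}$, let
$\mathcal L_s=v\cdot\nabla_x+(A_s(x)-\gamma v)\cdot\nabla_v+\frac{\sigma^2}2\Delta_v$, where $A$ and
all its $x$-derivatives are bounded and continuous. Let $0\le\psi\in C_c^\infty$, and let $U$ solve
$\partial_sU+\mathcal L_sU=0$ with $U_t=\psi$. Then $\hat U_s=e^{-3k\gamma(t-s)}U_s$ satisfies
\[
\|\hat U_s\|_p^2+\sigma^2(p-1)\int_s^t\|\nabla_v\hat U_r\|_p^2\,dr\le\|\psi\|_p^2 .
\]
\end{lemma}

\begin{proof}
The function $U_s\ge0$ is smooth and rapidly decreasing, and the drift has divergence $-3k\gamma$.
Differentiate $\int\{(\hat U+c)^p-c^p\}$, integrate by parts, and let $c\downarrow0$. This gives
\[
\frac d{ds}\|\hat U\|_p^p\ge\frac{\sigma^2}2p(p-1)\int_{\hat U>0}\hat U^{p-2}|\nabla_v\hat U|^2 .
\]
By H\"older's inequality,
$\|\nabla_v\hat U\|_p^2\le\|\hat U\|_p^{2-p}\int_{\hat U>0}\hat U^{p-2}|\nabla_v\hat U|^2$. Hence
$\frac d{ds}\|\hat U\|_p^2\ge\sigma^2(p-1)\|\nabla_v\hat U\|_p^2$.
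\end{proof}

Let $f^{(k)}_t$ be the density of $(z_1,\dots,z_k)(t)$ on the event $\{t<\tau\}$. Before $\tau$, we
may replace $\phi_\eps$ by a smooth even function that agrees with it for $|x|\ge1/(NR)$, and we do
so. The modified system has a stochastic flow with constant Jacobian. So each $f^{(k)}_t$ is
bounded, and it has compact support. Following \cite{BJS}, we weight it by the energy:
\[
\hat f^{(k)}=\omega_kf^{(k)},\qquad \omega_k=\exp\Big\{R^{-2}\Big(\frac12\sum_{i\le k}|v_i|^2
+\frac\kappa N\sum_{i<j\le k}\phi_\eps(x_i-x_j)\Big)\Big\}.
\]

\begin{lemma}\label{lem:hier}
For large $N$, all $k\le N$ and all $t\le T$, we have
$\|f^{(k)}_t\|_q+\|\hat f^{(k)}_t\|_q\le C^k$.
\end{lemma}

\begin{proof}
By \eqref{stop}, on the support of the stopped system we have $\omega_k\ge e^{-k|\kappa|}$ and
$\omega_k\le e^{|\kappa|}\omega_{k+1}$. So it suffices to bound $\hat f^{(k)}$. The definition of
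$\Omega_0$ also gives $\|\hat f^{(k)}_0\|_q\le A^k$ for some constant $A$.

Use Lemma~\ref{lem:lps} with the forces $\kappa N^{-1}K_\eps^<$ acting among the first $k$
particles. The remaining drift of $v_i$ is
\[
b_i=\kappa E^N(x_i)+\frac\kappa N\sum_{j>k}K_\eps^<(x_i-x_j).
\]
The Hamiltonian part of $\mathcal L$ annihilates $\omega_k$. Since $|v_i|\le R^2$ before $\tau$, we
have $|\nabla_{v_i}\omega_k|\le\omega_k$ and $\mathcal L\omega_k\le Ck\omega_k$ there. Apply It\^o's
formula to $U\omega_k$ up to $t\wedge\tau$, and discard the nonnegative contribution of
$\{\tau\le t\}$. As $E^N$ is bounded before $\tau$, exchangeability gives
\begin{equation}\label{duh}
\int\psi\hat f^{(k)}_t\le\int U_0\hat f^{(k)}_0
+C\int_0^t\!\!\int\sum_{i\le k}\big(|\nabla_{v_i}U_s|+U_s\big)\big(\hat f^{(k)}_s+\Sigma_{i,s}\big)\,dz\,ds,
\end{equation}
where $\Sigma_i=\int|K_\eps^<(x_i-x_{k+1})|\hat f^{(k+1)}dz_{k+1}$ and $\hat f^{(N+1)}=0$. Since
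$|v_{k+1}|\le R^2$ and $\|K^<_\eps\|_p\le C\eps^{1/2}$, H\"older's inequality gives
\begin{equation}\label{Sigma}
\|\Sigma_i\|_q\le a_N\|\hat f^{(k+1)}\|_q,\qquad a_N=CR^6\eps^{1/2}\to0 .
\end{equation}

For $\lambda>3\gamma$, let
$\mathcal X=\max_k\sup_{t\le T}\|\hat f^{(k)}_t\|_q(Ae^{\lambda t})^{-k}$, which is finite. Once
$a_NAe^{\lambda T}\le1$, we have
$\|\hat f^{(k)}_s+\Sigma_{i,s}\|_q\le2\mathcal X(Ae^{\lambda s})^k$. For functions $G_i\ge0$,
\[
\int\sum_{i\le k}|\nabla_{v_i}U|\,G_i\le\sqrt k\,\|\nabla_vU\|_p\max_i\|G_i\|_q ,
\]
because $q\ge2$. Insert this in \eqref{duh}, use the Cauchy--Schwarz inequality in time and
Lemma~\ref{lem:lps}, and take the supremum over $\|\psi\|_p\le1$. The factors $\sqrt k$ and $k$
cancel against the time integrals of $e^{-2k(\lambda-3\gamma)(t-s)}$ and
$e^{-k(\lambda-3\gamma)(t-s)}$. We obtain
\[
\mathcal X\le1+C\big\{(\lambda-3\gamma)^{-1/2}+(\lambda-3\gamma)^{-1}\big\}\mathcal X .
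\]
For $\lambda$ large and independent of $N$, this gives $\mathcal X\le2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dens}}\label{app:dens}
(a) By Lemma~\ref{lem:hier}, the mass of $f^{(k)}_t$ on $\{f^{(k)}_t>R\}$ is at most
$R^{1-q}\|f^{(k)}_t\|_q^q\le CN^{-300}$. Elsewhere the density is at most $R$.

(b) Take a smooth $0\le\psi\le1$ that equals one on
$\{\zeta_{12}\in\mathcal C,\ |z_1|,|z_2|\le R^3\}$. We may choose it supported in
$\{|\zeta_{12}|\le C,\ |z_1|,|z_2|\le2R^3\}$, so that $\|\psi\|_p\preceq N^{-3}$. Repeat the argument
for \eqref{duh} with $k=2$ and no weight, now including the external force $\kappa K_\eps^>*\rho_s$
in $\mathcal L_s$. By \eqref{stop}, $\|E^N_s-K^>_\eps*\rho_s\|_\infty\le2\eps^{1/50}$. Hence
\eqref{Sigma} and Lemmas~\ref{lem:lps} and~\ref{lem:hier} give
\[
\int\psi f^{(2)}_t\le\int U_0f_0^{\otimes2}+C(\eps^{1/50}+a_N)\|\psi\|_p
=\int\psi f^{\mathrm{ref}}_t+o(N^{-3}).
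\]
Here $f^{\mathrm{ref}}_t$ is the density of the two-particle diffusion with generator $\mathcal L_s$
started from $f_0^{\otimes2}$.

If $\mathcal F_t$ is the stochastic flow of that diffusion, then
$f^{\mathrm{ref}}_t(z)=e^{6\gamma t}\,\E f_0^{\otimes2}(\mathcal F_t^{-1}z)$. The pair force cancels
in the equation for $z_1+z_2$, and the external force is bounded. So, pathwise,
\[
\langle(z_1+z_2)(t)\rangle\le C\,\langle(z_1+z_2)(0)\rangle\Big(1+\sup_{s\le T}|B_1+B_2|\Big).
\]
It follows that $f^{\mathrm{ref}}_t\le C\langle z_1+z_2\rangle^{-7}$, and therefore
$\int\psi f^{\mathrm{ref}}_t\le CN^{-3}$.\qed

\subsection{Proof of Lemma \ref{lem:mf}}
\textbf{Step I: The bound on $d(t)$.} The Gaussian kernel of $P_t$ gives, for $t\le T$,
\[
\|\nabla_vP_t\psi\|_\infty\le Ct^{-1/2}\|\psi\|_\infty,\qquad
\mathrm{Lip}(\nabla_vP_t\psi)\le Ct^{-1/2}\mathrm{Lip}\,\psi,\qquad
\mathrm{Lip}(P_t\psi)\le C\,\mathrm{Lip}\,\psi .
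\]
Put $G_s=\nabla_vP_{t-s}\psi$. For $t<\tau$, It\^o's formula and Assumption~\ref{ass} give
\[
\langle\mu^N_t-f_t,\psi\rangle=\Xi_t(\psi)+\kappa\int_0^t\Big\{\frac1N\sum_iF_i^<\cdot G_s(z_i)
+\langle\mu^N_s-f_s,E^N_s\cdot G_s\rangle+\langle f_s,(E^N_s-E_s)\cdot G_s\rangle\Big\}ds .
\]
The linear functional $\Xi_t$ consists of the initial fluctuation and a stochastic integral. It
satisfies $\E[|\Xi_t(\psi)|;\,t<\tau]\le CN^{-1/2}\|\psi\|_{C^1}$.

Let $|\psi|\le1$ and $\mathrm{Lip}\,\psi\le C\eps^{-3}$. Since $\mathrm{Lip}\,K^>_\eps\le C\eps^{-3}$,
the second term in braces is at most $C(t-s)^{-1/2}d(s)$. In the third, write
$E^N-E=K^>_\eps*(\rho^N-\rho)-K^<_\eps*\rho$. We have $\|K^<_\eps*\rho_s\|_\infty\le C\eps$. The
function $y\mapsto\int K^>_\eps(x-y)\cdot G_s(z)f_s(z)\,dz$ is bounded by $C(t-s)^{-1/2}$, with
Lipschitz constant at most $C(t-s)^{-1/2}\eps^{-3}$. So the third term is at most
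$C(t-s)^{-1/2}(d(s)+\eps)$. The first term is controlled by \eqref{short}, which uses only
Lemma~\ref{lem:dens}.

To take the supremum over $\psi$, multiply it by $\chi(|z|/R^3)$ and convolve with a mollifier
$\varphi$ of width $\eps^4$. This changes $\langle\mu^N_t-f_t,\psi\rangle$ by $O(\eps)$. For every
function $\psi'$ so obtained,
\[
|\Xi_t(\psi')|\le\int_{|y|\le2R^3}|\Xi_t(\varphi(\cdot-y))|\,dy ,
\]
and the right side has mean $\preceq N^{-1/2}\eps^{-28}\le\eps$ on $\{t<\tau\}$. Thus
$\bar d(t)=\E[d(t);\,t<\tau]$ satisfies
\[
\bar d(t)\le R^C\eps+C\int_0^t(t-s)^{-1/2}\bar d(s)\,ds .
\]
The singular Gronwall inequality gives $\bar d(t)\preceq\eps$. In the same way,
$\E[d(0);\Omega_0]\preceq\eps$.

Let $d_1(t)\le d(t)$ be the corresponding distance for test functions with Lipschitz constant one.
By Markov's inequality, w.h.p.\ $d_1\le\eps^{1/4}$ at time $0$ and at all points before $\tau$ of a
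grid of mesh $\eps^{1/2}$. Between grid points, $f_t$ moves by $O(\eps^{1/4})$ in this distance, and
$\mu^N_t$ moves by at most $N^{-1}\sum_i|z_i(t)-z_i(t')|$. By \eqref{stop}, \eqref{short} and the
Brownian modulus of continuity, the latter is w.h.p.\ at most $\eps^{1/4}\log N$. Hence w.h.p.
\begin{equation}\label{sup}
\sup_{t\le\tau\wedge T}d_1(t)\le\eps^{1/5}.
\end{equation}

\medskip\noindent\textbf{Step II: Velocities and local counts.} Before $\tau$, all forces are at
most $N^3$. So w.h.p.\ each $z_i$ moves by at most $N^{-3}$ within each interval of a grid of mesh
$N^{-10}$, up to time $\tau\wedge T$. It therefore suffices to consider time $0$ and the grid points
before $\tau$.

By Lemma~\ref{lem:hier}, $\P(|v_1(t)|\ge R^2/2,\ t<\tau)\le N^Ce^{-R^2/8}$. A union bound shows that
w.h.p.\ the velocity condition in \eqref{stop} holds at $\tau\wedge T$.

For $y\in\R^3$ and $r\in[N^{-2},1]$, let $n_t(y,r)$ be the number of particles within distance $r$ of
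$y$. Lemma~\ref{lem:hier} and H\"older's inequality give
\[
\P\big(n_t(y,r)\ge k,\ t<\tau\big)\le\binom Nk\big\{C(r^3R^6)^{1/p}\big\}^k
\le\big(CR^7Nr^3/k\big)^k .
\]
The same bound holds at time $0$ on $\Omega_0$, by independence. It is at most $e^{-k}$ when
$k\ge R^8Nr^3$. Take $k\ge R^{1/2}/2$ as well, and use a union bound over grid times, dyadic radii
and an $N^{-3}$-net of centres in $\{|y|\le2R^3\}$. W.h.p., for all $t\le\tau\wedge T$, all $y$ and
all $r>0$,
\[
n_t(y,r)\le R^{1/2}+R^9Nr^3 .
\]
Summing over dyadic shells gives, for $m=1,2$,
\begin{equation}\label{shell}
\frac1N\sum_{j:\ r_1\le|x_j-y|\le r_2}|x_j-y|^{-m}\le C\big(R^{1/2}N^{-1}r_1^{-m}+R^9r_2^{3-m}\big).
\end{equation}

\medskip\noindent\textbf{Step III: Closing the bootstrap.} Take $m=1$, $r_1=1/(NR)$ and
$r_2=2\eps$ in \eqref{shell}. The third quantity in \eqref{stop} is then at most $CR^{3/2}<R^2$. For
the fourth, let $\eps'=\eps^{1/20}$ and write
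\[
E^N-E=(K^>_\eps-K^>_{\eps'})*\rho^N+K^>_{\eps'}*(\rho^N-\rho)-K^<_{\eps'}*\rho .
\]
In the supremum norm, the first term is $\preceq\eps'$ by \eqref{shell} with $m=2$. The second is at
most $C\eps'^{-3}\eps^{1/5}=C\eps'$ by \eqref{sup}, and the third is at most $C\eps'$. Hence
$\|E^N_t-E_t\|_\infty<\eps^{1/50}$ at time $\tau\wedge T$. On $\Omega_0$ the distance condition holds
at time $0$, so $\tau>0$ w.h.p.\qed

\end{document}
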